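# A short proof of global weak existence for the Kazhikhov–Smagulov system with variable viscosity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kacedan and Soga proved that the inhomogeneous incompressible Navier–Stokes equations with mass diffusion and density-dependent viscosity have global weak solutions in bounded domains. We give a short proof under a weaker hypothesis, which does not involve the domain and needs no bound on the derivative of the viscosity. One integration by parts controls all the terms caused by mass diffusion, and one orthogonal expansion gives compactness of the velocity.

## 1. The result

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded $C^2$ domain with outer normal $\nu$, and let $Q_T=(0,T)\times\Omega$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, for scalars, vectors and matrices alike. Repeated coordinate indices are summed, and
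$$(a\otimes b)_{ij}=a_ib_j,\qquad(\nabla v)_{ij}=\partial_jv_i,\qquad(\operatorname{div}F)_i=\partial_jF_{ij},\qquad Dv=\tfrac12(\nabla v+\nabla v^{\mathsf T}).$$
Let $\mathcal V$ be the space of divergence-free fields in $C_c^\infty(\Omega)^d$, and let $V$ be its closure in $H^1$. Let $H^2_N=\{r\in H^2(\Omega):\partial_\nu r=0\}$, with $\|r\|_{H^2}^2=\|r\|^2+\|\nabla r\|^2+\|\nabla^2r\|^2$.

Fix a diffusivity $\theta>0$, bounds $0<m\le M$, and a viscosity $\mu\in C^1(0,\infty)$. Put
$$G(s)=\int_m^s\frac{2\mu'(r)-\theta}{r}\,dr,$$
$$F(\rho,b,v)=v\otimes(\rho b-\theta\nabla\rho)-2\mu(\rho)Dv-\theta\,\nabla\rho\otimes v-\theta\,\nabla G(\rho)\otimes\nabla\rho .$$
With gradients absorbed into the pressure, the full Kazhikhov–Smagulov system [10, (1.1)] is
$$\partial_t\rho+v\cdot\nabla\rho=\theta\Delta\rho,\qquad \partial_t(\rho v)+\operatorname{div}F(\rho,v,v)+\nabla p=\rho f,\qquad\operatorname{div}v=0,$$
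with $\partial_\nu\rho=0$ and $v=0$ on $\partial\Omega$, and $\rho(0)=\eta$, $v(0)=u$. The data satisfy
$$\eta\in H^1(\Omega),\quad m\le\eta\le M,\quad u\in L^2(\Omega)^d,\quad f\in L^2_{\rm loc}([0,\infty);L^2(\Omega)^d).\tag{1}$$

**Definition.** A *global weak solution* is a pair $\rho,v$ with $m\le\rho\le M$ such that, for every $T>0$,
$$\rho\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2_N),\qquad v\in L^\infty(0,T;L^2)\cap L^2(0,T;V),$$
and
$$\int_0^T\big[(\rho,\partial_t\phi)+(\theta\Delta\rho-v\cdot\nabla\rho,\phi)\big]dt+(\eta,\phi(0))=0,\tag{2}$$
$$\int_0^T\big[(\rho v,\partial_t\varphi)+(F(\rho,v,v),\nabla\varphi)+(\rho f,\varphi)\big]dt+(\eta u,\varphi(0))=0\tag{3}$$
for all smooth $\phi,\varphi$ compactly supported in $[0,T)\times\Omega$ with $\operatorname{div}\varphi=0$.

Written out, (2) and (3) are the identities (2.5) and (2.6) of [10], multiplied by $-1$. Below, $\operatorname{osc}$ means maximum minus minimum over $[m,M]$.

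**Theorem 1.** *Suppose that*
$$\mu_0:=\min_{m\le s\le M}\Big(\mu(s)-\frac\theta2(s-m)\Big)>\frac{M-m}{4}\operatorname{osc}G.\tag{4}$$
*Then a global weak solution exists for all data (1). If moreover $\sup_{t\ge0}\int_t^{t+1}\|f\|^2ds<\infty$, this solution satisfies*
$$\rho\in L^\infty(0,\infty;H^1),\qquad v\in L^\infty(0,\infty;L^2).\tag{5}$$

This contains the main theorem of Kacedan and Soga, who take $d=3$ and $\partial\Omega\in C^4$.

**Corollary 2** ([10, Theorem 2.1]). *Let $\mu_*=\min_{[m,M]}\mu$ and $\mu'^*=\max_{[m,M]}|\mu'|$. Let $\tilde C_\Omega=1+2C_\Omega+2C_\Omega(1+A_P^2)^{1/2}A_P^{1/2}$, where $C_\Omega$ and $A_P$ are the Neumann regularity and Poincaré constants of $\Omega$. If*
$$\mu_*-\frac\theta2(M-m)-\frac{\tilde C_\Omega^2M^2}{m}(\mu'^*+\theta)>0,\tag{6}$$
*then a global weak solution exists for all data (1).*

*Proof.* On $[m,M]$ we have $|G'|\le(2\mu'^*+\theta)/m$. Also $\mu_0\ge\mu_*-\frac\theta2(M-m)$. Hence (6) gives
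$$\frac{M-m}4\operatorname{osc}G\le\frac{M^2}{m}(\mu'^*+\theta)<\tilde C_\Omega^{-2}\mu_0\le\mu_0.\qquad\square$$

### Two corrections to the printed statement of [10]

1. There $\mu'^*$ is printed as $\max\mu'$, but the proof of [10, Proposition 3.4] uses it as a bound for $|\mu'|$. We read it as that proof does. The two readings agree for nondecreasing $\mu$. For the signed maximum we claim nothing beyond (4).

2. The definition in [10] includes (5) for every $f$ in (1), while the proof there gives bounds on finite time intervals, as in our definition. For general $f$, (5) is false (see Section 4). Theorem 1 proves it whenever $f$ is uniformly locally square integrable in time.

### Earlier results

For constant viscosity and without the $\theta^2$ terms, Kazhikhov and Smagulov [11, 1] obtained global weak solutions when $\mu>\frac\theta2(M-m)$. With those terms and constant viscosity, Beirão da Veiga [2] obtained local strong solutions. For small $\theta$, Secchi [15] obtained global strong solutions in two dimensions, and Cabrales, Guillén-González and Gutiérrez-Santacreu [6] obtained weak solutions.

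Bresch, Essoufi and Sy [3] removed all smallness assumptions under an algebraic relation, which here reads $\mu'=\theta/2$. Bresch, Giovangigli and Zatorska [4] relaxed that relation to inequalities, for increasing $\mu$ on the torus, using an augmented regularized system. For general $\mu$ in a bounded domain, [10] is the only earlier proof we know.

### What is new

The main contribution is the simpler proof, which uses no result of [10].

| Task | Proof in [10] | Proof here |
|---|---|---|
| Approximation | Two elliptic problems per time step, smoothing, $H^4$ regularity, Hopf's lemma | A linear parabolic equation and a linear ODE |
| Terms quadratic in $\nabla\rho$ | An $L^4$ interpolation inequality with tracked constants | One integration by parts, (8) |
| Compactness of $\nabla\rho$ | Interpolation in a dual norm and discrete time averages | Rellich's theorem and Green's formula |
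| Compactness of $v$ | Two new lemmas of Aubin–Lions type and discrete time averages | One expansion, (18) |

The introduction of [10] sets aside a direct estimate against $\nabla^2\rho$ because it costs a factor $\max\mu$. By (8), it costs only an oscillation. This removes the $L^4$ inequality and also weakens the hypothesis:

- Condition (4) does not depend on $\Omega$ or $d$.
- It needs no bound on $\mu'$. With $\tilde\mu(s)=\mu(s)-\frac\theta2(s-m)$, the second mean value theorem gives $\operatorname{osc}G\le\frac2m\operatorname{osc}\tilde\mu$. So $\min\tilde\mu>\frac{M-m}{2m}\operatorname{osc}\tilde\mu$ suffices.
- When $\mu'=\theta/2$, as in [3], it reduces to $\mu(m)>0$.

Several ingredients are borrowed. The semi-Galerkin method and the case $a=w=v$ of (8) are in [1, Chapter 3]. Adding a density-gradient term to the kinetic energy is done in [4, 10], and grouping $\mu$ with $\theta\rho/2$ comes from [3, 4]. A delayed transport velocity is used in [7] and, in discrete form, in [10]. The compactness step is Hopf's argument [9], applied to the pairing of momentum with velocity as in [13] (see also [14]).

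## 2. Tools

Besides the Rellich and Poincaré theorems, we use two textbook facts about the Neumann Laplacian.

**Linear parabolic equations.** For $b\in L^\infty(Q_T)^d$ and $\eta\in H^1$, the problem $\partial_t\rho+b\cdot\nabla\rho=\theta\Delta\rho$, $\rho(0)=\eta$, has a unique solution
$$\rho\in H^1(0,T;L^2)\cap L^2(0,T;H^2_N).$$
Moreover $\|\nabla\rho\|^2$ is absolutely continuous on $[0,T]$, with derivative $-2(\partial_t\rho,\Delta\rho)$. Indeed, the variational solution [12, Chapter 3] has $b\cdot\nabla\rho\in L^2(Q_T)$, so $L^2$ regularity for the heat equation applies ([5, Theorem 3.6 and Lemma 3.3], [8, Section 2.2]).

**The $H^2$ estimate.** For each $q\in(0,1)$ there is $C=C(q,\Omega)$ such that
$$q\|r\|_{H^2}^2\le\|\Delta r\|^2+C\|r\|^2\qquad(r\in H^2_N).\tag{7}$$
To see this, start from the classical identity [8, Theorem 3.1.1.1]
$$\|\nabla^2r\|^2=\|\Delta r\|^2-\int_{\partial\Omega}\mathrm{II}(\nabla r,\nabla r),$$
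where the second fundamental form $\mathrm{II}$ is bounded. By the trace inequality [8, Theorem 1.5.1.10], the boundary term has modulus at most $\varepsilon\|\nabla^2r\|^2+C_\varepsilon\|\nabla r\|^2$. Since $\|\nabla r\|^2\le\|r\|\|\Delta r\|$, Young's inequality gives $(1-\varepsilon)\|r\|_{H^2}^2\le(1+\varepsilon)\|\Delta r\|^2+C'_\varepsilon\|r\|^2$. This is (7) for small $\varepsilon$.

**The integration by parts.** Let $g\in H^1$, $a\in(H^1)^d$ and $w\in\mathcal V$. The field $(a\cdot\nabla)w$ has compact support and divergence $\partial_ia_j\,\partial_jw_i$. So for every constant $k$,
$$(\nabla g\otimes a,\nabla w)=-\int_\Omega(g-k)\,\partial_ia_j\,\partial_jw_i .\tag{8}$$
Suppose $g$ takes values in an interval of length $2\ell$ and $r\in H^2$. Taking $k$ to be the midpoint gives
$$|(\nabla g\otimes\nabla r,\nabla w)|\le\ell\,\|r\|_{H^2}\|\nabla w\|.\tag{9}$$
Taking instead $g=1$, $k=0$, $a=w$ gives $\int\partial_iw_j\,\partial_jw_i=0$, which is Korn's identity $2\|Dw\|^2=\|\nabla w\|^2$.

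## 3. Proof of Theorem 1

### Step 1. Approximate solutions

The space $\mathcal V$ is separable in the $C^1(\overline\Omega)$ norm. By Gram–Schmidt, there are $L^2$-orthonormal $w_1,w_2,\ldots\in\mathcal V$ whose span is $C^1$-dense in $\mathcal V$. Let $W_n=\operatorname{span}(w_1,\dots,w_n)$.

Given $b\in L^\infty(0,T;W_n)$, we solve in turn
$$\partial_t\rho+b\cdot\nabla\rho=\theta\Delta\rho,\qquad\partial_\nu\rho=0,\qquad\rho(0)=\eta,\tag{10}$$
and, for $v:[0,T]\to W_n$,
$$\frac d{dt}(\rho v,w)=(F(\rho,b,v),\nabla w)+(\rho f,w),\qquad(\eta v(0),w)=(\eta u,w)\qquad(w\in W_n).\tag{11}$$

Section 2 gives a unique solution of (10). Test it with $(\rho-M)_+$ and $(m-\rho)_+$. The transport term vanishes, so the $L^2$ norms of these functions do not increase. Hence $m\le\rho\le M$.

Since $F$ is affine in $v$, (11) is a linear system $(Ay)'=Ly+h$ for the coordinates $y$ of $v$, with $L\in L^\infty(0,T)$ and $h\in L^2(0,T)$. The matrix $A_{jk}=(\rho w_j,w_k)$ lies in $H^1(0,T)$ and satisfies $A\ge mI$. So (11) has a unique solution $v\in H^1(0,T;W_n)$. Taking $w=v(0)$ in the initial condition gives $(\eta v(0),v(0))\le(\eta u,u)$.

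We couple the two equations through a delay:
$$b(t)=v(t-1/n),\qquad\text{where }v(t)=0\text{ for }t<0.\tag{12}$$
Then $b=0$ on $(0,1/n)$, and $v$ on $(0,k/n)$ determines $b$ on $(0,(k+1)/n)$. Induction on $k$ yields a solution $\rho_n,v_n,b_n$ of (10)–(12) on $[0,\infty)$.

### Step 2. The energy estimate

We drop the index $n$ in this step. The positive constants $c,C$ are independent of $n$ and $t$. By (4), we can fix $q\in(0,1)$ and $\delta,\gamma,\beta>0$ with
$$2\delta>M-m,\qquad2\gamma>\operatorname{osc}G,\qquad\delta\gamma/q<\beta<\mu_0 .$$
Put $X=\theta\|\rho\|_{H^2}$.

*Velocity.* The flux $J=\rho b-\theta\nabla\rho$ satisfies $\partial_t\rho+\operatorname{div}J=0$. Hence
$$(v\otimes J,\nabla v)=\tfrac12(J,\nabla|v|^2)=\tfrac12(\partial_t\rho,|v|^2).$$
Write the left side of (11) as $(\partial_t(\rho v),w)$ and take $w=v(t)$. We obtain
$$\frac12\frac d{dt}(\rho v,v)+2(\mu(\rho)Dv,Dv)+\theta(\nabla\rho\otimes v,\nabla v)=-\theta(\nabla G(\rho)\otimes\nabla\rho,\nabla v)+(\rho f,v).$$
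Apply (8) with $k=m$, and use the pointwise bound $\partial_iv_j\,\partial_jv_i\le|Dv|^2$. The second and third terms on the left then add up to at least
$$\int_\Omega\big(2\mu(\rho)-\theta(\rho-m)\big)|Dv|^2\ge2\mu_0\|Dv\|^2=\mu_0\|\nabla v\|^2 .$$
Applying (9) on the right, we get
$$\frac12\frac d{dt}(\rho v,v)+\mu_0\|\nabla v\|^2\le\gamma X\|\nabla v\|+(\rho f,v).\tag{13}$$

*Density.* Test (10) with $-\theta\Delta\rho$. Since $\Delta\rho\,\nabla\rho=\operatorname{div}(\nabla\rho\otimes\nabla\rho)-\frac12\nabla|\nabla\rho|^2$ and $b(t)\in\mathcal V$,
$$\frac\theta2\frac d{dt}\|\nabla\rho\|^2+\theta^2\|\Delta\rho\|^2=-\theta(\nabla\rho\otimes\nabla\rho,\nabla b).$$
By (7), (9) and $m\le\rho\le M$,
$$\frac\theta2\frac d{dt}\|\nabla\rho\|^2+qX^2\le\delta X\|\nabla b\|+C.\tag{14}$$

*The sum.* Define
$$E=\frac12(\rho v,v)+\frac{\theta\gamma}{2\delta}\|\nabla\rho\|^2,\qquad Y=\|\nabla v\|^2+\|\rho\|_{H^2}^2 .$$
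Add $\gamma/\delta$ times (14) to (13), and use
$$\gamma X(\|\nabla v\|+\|\nabla b\|)\le\frac{\gamma^2}{\beta}X^2+\frac\beta2\big(\|\nabla v\|^2+\|\nabla b\|^2\big).$$
The result is
$$E'+(\mu_0-\beta)\|\nabla v\|^2+\gamma\Big(\frac q\delta-\frac\gamma\beta\Big)X^2\le\frac\beta2\big(\|\nabla b\|^2-\|\nabla v\|^2\big)+(\rho f,v)+C.$$
Both coefficients on the left are positive. By the Poincaré and Young inequalities,
$$E'+2cY\le\frac\beta2\big(\|\nabla b\|^2-\|\nabla v\|^2\big)+C(1+\|f\|^2).\tag{15}$$

Since $E\le CY$, we can fix $\varepsilon>0$, independent of $n$ and $t$, such that $\varepsilon E+\frac\beta2(e^\varepsilon-1)\|\nabla v\|^2\le cY$. By (12),
$$\int_0^te^{\varepsilon s}\|\nabla b\|^2ds\le e^\varepsilon\int_0^te^{\varepsilon s}\|\nabla v\|^2ds.$$
Multiply (15) by $e^{\varepsilon t}$ and integrate. As $E(0)\le C$, this gives
$$E(t)+c\int_0^te^{-\varepsilon(t-s)}Y(s)\,ds\le C+C\int_0^te^{-\varepsilon(t-s)}\|f(s)\|^2ds.\tag{16}$$

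### Step 3. Compactness

By (16), for every $T$ the sequence $\rho_n$ is bounded in $L^\infty(0,T;H^1)\cap L^2(0,T;H^2_N)$, and $v_n$ is bounded in $L^\infty(0,T;L^2)\cap L^2(0,T;V)$. Pass to a diagonal subsequence such that, for every $T$,
$$\rho_n\rightharpoonup\rho\ \text{ in }L^2(0,T;H^2_N),\qquad v_n\rightharpoonup v\ \text{ in }L^2(0,T;V).$$
The limits inherit the $L^\infty$ bounds, and $m\le\rho\le M$. If $\sup_t\int_t^{t+1}\|f\|^2ds<\infty$, the right side of (16) is bounded in $t$, which gives (5). From now on $T$ is fixed.

*Density.* By (10), $\partial_t\rho_n$ is bounded in $L^1(Q_T)$, so $\rho_n$ is bounded in $W^{1,1}(Q_T)$. Rellich's theorem gives $\rho_n\to\rho$ in $L^1(Q_T)$, and hence in $L^2(Q_T)$ because $m\le\rho_n\le M$. The inequality
$$\|\nabla(\rho_n-\rho)\|^2\le\|\rho_n-\rho\|\,\|\Delta(\rho_n-\rho)\|$$
then gives $\nabla\rho_n\to\nabla\rho$ in $L^2(Q_T)$. By dominated convergence, for every continuous function $\Phi$ on $[m,M]$,
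$$\Phi(\rho_n)\psi_n\to\Phi(\rho)\psi\ \text{ in }L^2(Q_T)\quad\text{whenever }\psi_n\to\psi\text{ in }L^2(Q_T).\tag{17}$$

*Velocity.* Let $P_N$ be the $L^2$-orthogonal projection onto $W_N$. These contractions converge to the identity at each point of $V$, and the unit ball of $V$ is precompact in $L^2$. Hence
$$\|z-P_Nz\|\le\omega_N\|\nabla z\|\quad(z\in V),\qquad\text{with }\omega_N\to0 .$$
Put $z_n=v_n-v$. Expanding $(\rho_nz_n,z_n)\ge m\|z_n\|^2$ gives
$$m\int_0^T\!\|z_n\|^2dt\le\sum_{j=1}^N\int_0^T\!(\rho_nv_n,w_j)(z_n,w_j)\,dt+\int_0^T\!(\rho_nv_n,z_n-P_Nz_n)\,dt-\int_0^T\!(\rho_nv,z_n)\,dt.\tag{18}$$

By (16), $F_n:=F(\rho_n,b_n,v_n)$ is bounded in $L^2(0,T;L^1)$. So by (11), for fixed $j$ the functions $(\rho_nv_n,w_j)$, $n\ge j$, are bounded in $H^1(0,T)$ and therefore precompact in $L^2(0,T)$. Since $(z_n,w_j)\rightharpoonup0$ in $L^2(0,T)$, the sum in (18) tends to $0$ as $n\to\infty$.

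The middle term is at most $C_T\omega_N$, with $C_T$ independent of $n$ and $N$. The last term tends to $0$, because $\rho_nv\to\rho v$ by (17) and $z_n\rightharpoonup0$. Letting $n\to\infty$ and then $N\to\infty$, we conclude that $v_n\to v$ in $L^2(Q_T)$. By (12) and the continuity of translations, also $b_n\to v$ in $L^2(Q_T)$.

### Step 4. Passage to the limit

Since $b_n\cdot\nabla\rho_n\to v\cdot\nabla\rho$ in $L^1(Q_T)$ and $\Delta\rho_n\rightharpoonup\Delta\rho$ in $L^2(Q_T)$, equation (10) yields (2).

By (17), $\rho_nv_n\to\rho v$, $\rho_nf\to\rho f$ and $\mu(\rho_n)Dv_n\rightharpoonup\mu(\rho)Dv$ in $L^2(Q_T)$. Every other term of $F_n$ is a product of two factors that converge strongly in $L^2(Q_T)$, again by (17). So $F_n\rightharpoonup F(\rho,v,v)$ in $L^1(Q_T)$.

Fix $w\in W_N$ and a Lipschitz function $\chi$ on $[0,T]$ with $\chi(T)=0$. Multiply (11) by $\chi$, integrate by parts in time, and let $n\to\infty$. This gives (3) for $\varphi=\chi w$. By $C^1$-density, the same holds for every $w\in\mathcal V$.

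Finally, let $\varphi$ be any admissible test field. Its piecewise linear interpolants in $t$ are finite sums of such products $\chi w$, and they converge to $\varphi$ in $W^{1,\infty}(Q_T)$. So (3) holds for $\varphi$. As $T$ was arbitrary, Theorem 1 is proved. $\square$

## 4. The bound (5) needs a condition on the force

This section only justifies the second correction in Section 1. Take $0\ne w\in\mathcal V$ and $f(t)=tw$, which satisfies (1). Suppose some global weak solution satisfies (5). Since
$$(\mu(\rho)Dv,\nabla w)=-\big(v,\operatorname{div}(\mu(\rho)Dw)\big),$$
both $(F(\rho,v,v),\nabla w)$ and $(\rho v,w)$ are essentially bounded on $(0,\infty)$.

Choose $0\le\chi\in C_c^\infty(0,1)$ with $\int\chi=1$, and test (3) with $\varphi=\chi(t-k)w$, $k\in\mathbb N$. The force term is at least $mk\|w\|^2$, while the other terms are bounded independently of $k$. This is impossible for large $k$.
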